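\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Plane Paths and Local Thrackles:\\ Almost Linear Upper Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A graph drawn in the plane is {\em simple} if no two of its edges have more than one point in common. We prove that a simple topological graph on $n$ vertices with no crossing-free path of length $k$ has $O_{k,\eps}(n^{1+\eps})$ edges, for every $\eps>0$. The previous bound was $O_k(n^{2-8/k^4})$. The path can be replaced by any caterpillar, and this determines the extremal exponent of every forbidden crossing-free subgraph. For {\em local thrackles}, which form the case $k=3$, we lower the bound from $O(n^{4/3})$ to $O(n\log^6n)$. We also show that for $k\ge4$ the number of edges can be $\Omega(n\log n)$.
\end{abstract}

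\section{Introduction}

A basic question about graph drawings is how many edges force a given subgraph to appear without crossings. In a {\em topological graph}, the vertices are points of the plane, and the edges are arcs that join their endpoints and avoid all other vertices. It is {\em simple} if any two edges have at most one common point, which is a common endpoint or a proper crossing. A subgraph is {\em plane} if no two of its edges cross. A simple topological graph with no two disjoint edges is a {\em thrackle}.

Lov\'asz, Pach, and Szegedy~\cite{LPS97} proved that thrackles on $n$ vertices have $O(n)$ edges. The constant has been lowered many times; see~\cite{CN00,FP19} and the recent preprints~\cite{Fi26,Si26}. If $k$ pairwise disjoint edges are forbidden, the number of edges is still almost linear. This was shown by Pach and T\'oth~\cite{PT10}, and Fox, Pach, and Suk~\cite{FPS23} obtained the bound $n(\log n)^{O(\log k)}$.

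Far less was known for plane paths. Keszegh, Suk, Tardos, and Zeng~\cite{KSTZ25} showed that a simple topological graph with no plane path of length $k$ (that is, with $k$ edges) has $O_k(n^{2-8/k^4})$ edges. The correct exponent remained open for every $k\ge3$. We prove that it is $1$. A {\em caterpillar} is a tree whose non-leaf vertices lie on one path.

\begin{theorem}\label{thm:main}
For every caterpillar $T$ and every $\eps>0$, a simple topological graph on $n$ vertices with no plane copy of $T$ has $O_{T,\eps}(n^{1+\eps})$ edges.
\end{theorem}

If a complete bipartite graph is drawn with segments between two parallel lines, then all of its plane subgraphs are forests of caterpillars~\cite{HS72}. Every such forest is a subgraph of a caterpillar. Hence, for a fixed graph $H$, the largest number of edges in a simple topological graph with no plane copy of $H$ is at most $n^{1+o(1)}$ if $H$ is a forest of caterpillars, and it is $\Theta(n^2)$ otherwise.

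A simple topological graph with no plane path of length 3 is called a {\em local thrackle}. It was proved in~\cite{KSTZ25} that local thrackles have $O(n^{4/3})$ edges, and that they can have $2n-O(\sqrt n)$ edges. In this case we get a sharper estimate.

\begin{theorem}\label{thm:local}
A local thrackle on $n$ vertices has $O(n\log^6n)$ edges.
\end{theorem}

Anti\'c {\em et al.}~\cite{AFLV26} found a simple drawing of the 3-cube with no plane path of length 4. Our last result shows that such drawings can have unbounded average degree. Thus, the bound in Theorem~\ref{thm:main} cannot be made linear.

\begin{theorem}\label{thm:lower}
There are simple topological graphs with $n$ vertices and at least $\frac12n\log_2n-O(n)$ edges that contain no plane path of length $4$.
\end{theorem}

The upper bound proofs share a feature with the proof by Fulek and Pach~\cite{FP19}, following~\cite{CN00,LPS97}: a parity argument is combined with the fact that adjacent edges do not cross. For a thrackle, this leads to an embedding with restricted faces, to which Euler's formula applies. Here it leads to redrawings in which only a small fraction of the pairs of edges meet, and Lee's separator theorem~\cite{L17} takes the place of Euler's formula. Parity and separators were already used together in~\cite{PT10}.

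\section{Terminology}

Logarithms are to base 2. All curves are polygonal, and no three edges cross at one point; this can be arranged without changing which pairs of edges cross. We use the facts that two closed curves in general position cross an even number of times, and that two curves in a half-plane must meet if their endpoints alternate on its boundary. A {\em representation} of a graph assigns a point to each vertex, and to each edge a curve joining the points of its endpoints. There are no further restrictions; in particular, the points may coincide.

The {\em density} of a graph $G$ with $v(G)$ vertices and $e(G)$ edges is $e(G)/v(G)$. A class of graphs closed under taking subgraphs is {\em sparse} if, for every $\eps>0$, its members satisfy $e(G)=O_\eps(v(G)^{1+\eps})$. For $0<\eps\le1$, a graph with at least one edge is {\em $\eps$-critical} if it maximizes $e(H)/v(H)^{1+\eps}$ among its subgraphs $H$. Comparison with a single edge then gives $e(G)\ge v(G)^{1+\eps}/4$. A class that is not sparse contains arbitrarily large $\eps$-critical graphs for some $\eps$. Since $n^{1/\log n}=2$, a graph with at most $n$ vertices and density $d>0$ has a $(1/\log n)$-critical subgraph of density at least $d/2$.

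A simple topological graph is {\em split} if its vertices form a set $A$ above the $x$-axis and a set $B$ below it, and every edge meets the axis in a single crossing point, its {\em foot}. The foot divides the edge into an upper and a lower {\em leg}. Each leg is directed from the foot to a vertex, its {\em tip}. Edges and legs are ordered from left to right by their feet. If two edges share a vertex on one side of the axis, their legs on the other side are disjoint. When the axis is partitioned into intervals, these are called {\em blocks}.

Suppose that two legs $x<y$ on the same side meet at a point $p$. Their parts before $p$ are the {\em stems}, and their parts after $p$ are the {\em tails}. Let $\Delta(x,y)$ be the closed region bounded by the stems and the axis. If $p$ is a common tip, this region is a {\em wedge}. If $p$ is a crossing, then $\Delta(x,y)$ contains one or three of the four sectors at $p$. In the first case, both tails run outside $\Delta(x,y)$, and the crossing is {\em direct}. In the second case, both run inside, and the crossing is {\em reverse}. The {\em left side} of a leg is the side that faces left at its foot. As $\Delta(x,y)$ lies on the left side of the stem of $y$, the crossing is reverse if and only if $x$ arrives at $p$ from the right side of $y$.

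Let $w=w_1\ldots w_k$ be a word in the letters $A$ and $B$. A {\em $w$-chain} in a split graph is a sequence of edges $e_0<\dots<e_k$ such that $e_{i-1}$ and $e_i$ have a common endpoint in the set $w_i$, for every $i$. It is {\em clean above} if the upper legs of $e_i$ and $e_j$ are disjoint whenever $B$ occurs among $w_{i+1},\dots,w_j$. It is {\em clean below} if the same holds for the lower legs and the letter $A$.

\section{Proof of Theorem~\ref{thm:main}}

We first pass to a split subgraph in which every chain is clean on one side (Lemmas~\ref{lem:split}--\ref{lem:shield}). Then we find a chain that is clean on the other side (Lemma~\ref{lem:chain}).

The following properties of critical graphs are routine, and are proved in Section~\ref{sec:omitted}.

\begin{lemma}\label{lem:critical}
There is an absolute constant $c_0>0$ such that every $\eps$-critical graph with $n$ vertices and $m\ge2$ edges has the following properties.
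\begin{enumerate}
\item[(a)] If the vertices are partitioned into two sets of size at least $\beta n$, then at least $\eps\beta m$ edges run between them.
\item[(b)] In every representation, at least $c_0\eps^2m^2$ pairs of edges meet.
\item[(c)] Any $\beta n$ vertices are incident to at most $8\beta^\eps m$ edges.
\item[(d)] Any $\gamma m>0$ edges contain an $(\eps/2)$-critical subgraph with at least $\gamma^{4/\eps}m$ edges.
\item[(e)] For $s\ge2$, a subgraph with $k$ vertices and at most $2m/s$ edges has at most $(2/s)^{\eps/2}km/n$ edges.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:split}
A simple topological graph with at most $n$ vertices and density $d>0$ has a subgraph of density $\Omega(d/\log^3n)$ that becomes split after a homeomorphism of the sphere.
\end{lemma}

\begin{proof}
We may assume that $d/\log^3n$ exceeds a large constant, since otherwise a single edge will do. Put $\eps=1/\log n$, and take an $\eps$-critical subgraph with $n_1$ vertices and $m_1\ge dn_1/2$ edges. At most $m_1n_1$ pairs of its edges are adjacent. By Lemma~\ref{lem:critical}(b), some edge $\gamma$ crosses $\Omega(\eps^2m_1)$ others. Orient $\gamma$, and direct these edges so that they cross it from left to right. For some partition of the vertices into two sets, at least a quarter of them lead from the first set to the second. Among these edges, choose an $\eps$-critical graph $G$ of density $\Omega(\eps^2d)$, and put $m=e(G)$. It suffices to find a Jordan curve that is crossed exactly once by each of $\Omega(\eps m)$ edges of $G$.

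The edge $\gamma$ cuts each edge $e$ of $G$ into a first part $e^-$ and a second part $e^+$. Order the edges along $\gamma$, and let $E_1,E_2,E_3$ be the first, middle, and last third. Give each $e\in E_2$ one of four colors, recording for $i=1,3$ whether $e^-$ crosses more than half of the edges of $E_i$. Divide $E_2$ into $O(1/\eps)$ runs of at most $\eps m/40$ consecutive edges. Some run contains a monochromatic set $F$ of $\Omega(\eps m)$ edges.

Suppose that $e^-$ and $f^+$ are disjoint for all distinct $e,f\in F$. Consider a thin neighborhood of $\gamma\cup\bigcup_{e\in F}e^-$. The component of its boundary that runs along the right side of $\gamma$ is crossed exactly once by every edge of $F$, as required.

Otherwise, $e^-$ crosses $f^+$ for some $e,f\in F$. Parts of $e^-$, $f^+$, and $\gamma$ then form a Jordan curve $Z$. It leaves $\gamma$ once to the left and once to the right. Therefore, the two remaining portions of $\gamma$, crossed by $E_1$ and by $E_3$, lie on different sides of $Z$. An edge outside the run of $F$ crosses $Z$ at most twice. If at least $\eps m/20$ edges have their endpoints on different sides of $Z$, then at least $\eps m/40$ of them cross $Z$ exactly once, and we are done.

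If not, then by Lemma~\ref{lem:critical}(a), one side of $Z$ contains fewer than $v(G)/20$ vertices. These span fewer than $m/20$ edges, so they are incident to fewer than $m/10$ edges. By symmetry, assume that this side contains the portion of $\gamma$ crossed by $E_1$. More than half of the edges of $E_1$ have both endpoints on the other side, so they cross both $e^-$ and $f^+$. They cannot also cross $f^-$. Thus, $e$ and $f$ have different colors, a contradiction.\qed
\end{proof}

The next lemma was suggested by the use of planarity for counting lenses among pairwise intersecting pseudo-circles~\cite{ANP04}.

\begin{lemma}\label{lem:marks}
Given a split graph with at most $n$ vertices and a partition into blocks, one can mark $O(n\log^2n)$ pairs $(v,I)$ of a vertex and a block so that the following holds. If two legs with feet in the same block $I$ have a reverse crossing, then the tip of one of them is marked in $I$.
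\end{lemma}

\begin{proof}
We treat each side of the axis separately. In each block, choose a maximal family of reverse crossings in which all tips are distinct, and mark these tips in the block. Call the chosen pairs of legs {\em twists}, and discard all other legs. We have to show that there are $O(n\log^2n)$ twists.

Let $x<y$ be a twist with tips $u$ and $v$, respectively. Let $x^*$ be the next leg with tip $u$, and let $y^*$ be the previous leg with tip $v$. We ignore the at most $2n$ twists for which one of these does not exist. The feet of $x^*$ and $y^*$ lie outside the block of the twist, so $y^*<x<y<x^*$. Put $D=\Delta(x,y)$. We claim that
\begin{equation}\label{eq:cover}
v\in\Delta(x,x^*)\qquad\mbox{and}\qquad D\subseteq\Delta(x,x^*)\cup\Delta(y^*,y).
\end{equation}

To reach $u$, the leg $x^*$ must enter $D$ through the stem of $y$. The rest of $x^*$ and the tail of $x$ form an arc that cuts $D$ into two discs. Let $D_1$ be the one bounded by this arc and a portion of the stem of $y$, and let $D_2$ be the other. At the crossing of $x$ and $y$, the disc $D_1$ occupies only the sector between the stem of $y$ and the tail of $x$. So the tail of $y$ starts in $D_2$, and it stays there because $y$ has already crossed $x$ and $x^*$. The interior of $D_2$ avoids $x$ and $x^*$ and borders the axis between their feet. Hence, $v\in D_2\subseteq\Delta(x,x^*)$.

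The leg $y^*$ enters $D$ through the stem of $x$ and ends at $v$. It could enter $D_1$ only by crossing $x^*$, and then it could not leave. Thus, the interior of $D_1$ avoids $y^*$ and $y$. As it borders the left side of $y$, we get $D_1\subseteq\Delta(y^*,y)$. This proves~(\ref{eq:cover}).

The wedges between consecutive legs with tip $u$ have disjoint interiors, so any other vertex lies in at most one of them. By~(\ref{eq:cover}), the ordered pair $(u,v)$ therefore determines the twist. Let $H$ be the graph formed by the pairs $uv$. For each of its edges, fix one of the at most two corresponding twists, and represent the edge by the union of the two tails.

Consider a subgraph of $H$ with $n'$ vertices and $m'$ edges. At most $2m'n'$ pairs of its edges are adjacent or come from the same block. Suppose that some other pair meets, and let $(x,y)$ and $(x',y')$ be the twists. One of $x',y'$ starts outside $\Delta(x,y)$ and crosses the tail of $x$ or $y$. It must have entered $\Delta(x,y)$ through the stem of the other one, so it cannot leave. By~(\ref{eq:cover}), its tip $z$ lies in $\Delta(x,x^*)$ or in $\Delta(y^*,y)$. For a fixed $z$, this happens for at most $2n'$ twists $(x,y)$ of the subgraph. Summing over the endpoints of all edges, we find at most $4m'n'$ such pairs.

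Altogether, at most $6m'n'$ pairs meet. By Lemma~\ref{lem:critical}(b), every $(1/\log n)$-critical subgraph of $H$ has density $O(\log^2n)$, and hence so does $H$.\qed
\end{proof}

\begin{lemma}\label{lem:oneside}
A split graph with at most $n$ vertices and density $d>0$ has a subgraph of density $\Omega(d/\log^3n)$ with no reverse crossing on one of the two sides.
\end{lemma}

\begin{proof}
We may assume that there are exactly $n$ vertices. Starting with the whole axis, repeatedly cut every block into two, halving its set of feet. After $O(\log n)$ levels, each block contains at most one foot. Apply Lemma~\ref{lem:marks} at every level, using no marks at the last one.

Assign each edge to a pair $(I,\sigma)$. Here $I$ is the first block containing its foot in which one of its endpoints is unmarked, and $\sigma$ is the side of such an endpoint. The edges assigned to $(I,\sigma)$ form a subgraph with no reverse crossing on side $\sigma$. Unless $I$ is the initial block, all vertices of this subgraph are marked in the parent of $I$. Each mark is counted at most four times, so the subgraphs have $O(n\log^3n)$ vertices in total. They have $dn$ edges in total, so one of them has the required density.\qed
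\end{proof}

On a side with no reverse crossing, we can use partial orders, as Pach and T\"or\H{o}csik~\cite{PT94} did for segments.

\begin{lemma}\label{lem:shield}
Let $G$ be a split graph with no reverse crossing below the axis.
\begin{enumerate}
\item[(i)] Let $x<y$ be lower legs with a common tip. Every lower leg $z>y$ that meets $x$ also meets $y$, and every lower leg $z<x$ that meets $y$ also meets $x$.
\item[(ii)] If $G$ is $\eps$-critical and has $n$ vertices, then it has a subgraph with $\Omega_\eps(n^{1+\eps/2})$ edges in which all chains, for all words, are clean below.
\end{enumerate}
The same statements hold with the two sides exchanged.
\end{lemma}

\begin{proof}
For lower legs $x<y$, write $xRy$ if the first conclusion of~(i) holds, and $xLy$ if the second one does.

(i) If $z>y$ meets $x$ at its tip, it meets $y$. If $z$ crosses $x$, the crossing is direct, so the common tip lies outside $\Delta(x,z)$. The leg $y$ starts in this region, and can leave it only by crossing $z$. Thus $xRy$, and $xLy$ follows by symmetry.

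(ii) Any two disjoint legs $x<y$ satisfy $xRy$ or $xLy$. Otherwise, some $z>y$ meets $x$ but not $y$, and some $u<x$ meets $y$ but not $x$. Then $y\subseteq\Delta(x,z)$, and $u$ must enter this region by crossing $z$ from its right side. This crossing would be reverse.

The vertices of $A$ of degree at least $e(G)/(2n)\ge n^\eps/8$ are incident to at least half of the edges. By Lemma~\ref{lem:critical}(c), there are $\Omega_\eps(n)$ of them. The edges at such a vertex $a$ have pairwise disjoint lower legs, and $R$ is transitive. By Dilworth's theorem, we can select at least $\sqrt{\deg a}$ of these edges so that all pairs satisfy $R$ or all pairs satisfy $L$. By left-right symmetry, assume that the first case occurs for at least half of the vertices. Keep only the edges selected at these vertices.

Let $y_0<\dots<y_k$ be the lower legs of a $w$-chain in this subgraph. By our choice and by~(i), any two consecutive ones satisfy $R$. Suppose that $y_i$ meets $y_j$, and that $w_l=A$ for some $i<l\le j$. Take the largest such $l$. Repeated use of $R$ shows that $y_j$ meets $y_{l-1}$. Either $l=j$, or $y_l$ and $y_j$ have a common tip and~(i) applies. In both cases $y_{l-1}$ meets $y_l$. This is impossible, as their edges share a vertex in $A$.\qed
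\end{proof}

We turn to the upper side, where reverse crossings may remain. The next lemma follows from planar separators, and its proof is also given in Section~\ref{sec:omitted}.

\begin{lemma}\label{lem:cells}
For every $\delta>0$, there is a $K$ with the following property. Given a split graph with $n$ vertices and $m\ge Kn$ edges, the set $A$ can be covered by at most $K$ pairwise disjoint trees in the open upper half-plane, each meeting at most $\delta m$ upper legs.
\end{lemma}

We call these trees {\em cells}. Suppose that an upper leg meets two cells $X$ and $Y$. Its {\em root} is the part from its foot to its first point in $X\cup Y$. Its {\em bridge} is the part from there to its first point in the other cell. We allow $X=Y$, in which case the bridge is a single point. The following lemma is the main parity argument.

\begin{lemma}\label{lem:bridges}
Let $r_1,\dots,r_S$ be upper legs that meet the cells $X,Y$ and miss the cells $X',Y'$. Let $r'_1,\dots,r'_S$ be upper legs that meet $X',Y'$ and miss $X,Y$. Suppose that both $r_i$ and $r'_i$ precede both $r_j$ and $r'_j$ whenever $i<j$. Then the bridges of $r_i$ and $r'_i$ meet for at most $24$ indices $i$.
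\end{lemma}

\begin{proof}
The sets $X\cup Y$ and $X'\cup Y'$ are disjoint. The bridges of $r_i$ and $r'_j$ can meet only in a proper crossing interior to both. Let $M_{ij}\in\{0,1\}$ be the number of such crossings. The bridges of $r_1$ and $r_i$ can be completed to a closed curve by paths in $X$ and $Y$. In the same way, the bridges of $r'_1$ and $r'_j$ can be completed in $X'$ and $Y'$. These closed curves meet only on the bridges, so $M_{11}+M_{i1}+M_{1j}+M_{ij}$ is even. Hence, there are $\alpha_i,\beta_j\in\{0,1\}$ with $M_{ij}\equiv\alpha_i+\beta_j\pmod2$.

Suppose that $M_{ii}=1$ for 25 indices. Color each of them by the value of $\alpha_i$, the cell in which the root of $r_i$ ends, and the cell in which the root of $r'_i$ ends. There are at most eight colors, so four indices $i_1<i_2<i_3<i_4$ have the same color. For any $i,j$ among these four, we have $M_{ij}=M_{jj}=1$.

Join the roots of $r_{i_1}$ and $r_{i_3}$ within the cell where they end, and do the same for $r'_{i_2}$ and $r'_{i_4}$. The endpoints of the two resulting curves alternate on the axis, so the curves meet. They can meet only on the roots. The two legs involved also cross on their bridges, so they have two common points, a contradiction.\qed
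\end{proof}

We also need a counting argument that goes back to Perles. Let $w$ be a word of length $k$. In a split graph with $n$ vertices,
\begin{equation}\label{eq:perles}
\mbox{all but at most $kn$ edges are the first edge of a $w$-chain.}
\end{equation}
To see this, write $w=w_1w'$ and consider the edges that begin a $w'$-chain. Each of them begins a $w$-chain, unless it is the rightmost such edge at its endpoint in $w_1$. Now~(\ref{eq:perles}) follows by induction. By symmetry, it also holds for last edges.

\begin{lemma}\label{lem:chain}
For every word $w$, the class $\mathcal C_w$ of split graphs in which no $w$-chain is clean above is sparse.
\end{lemma}

\begin{proof}
We use induction on the number of letters $B$ in $w$. If there are none, every $w$-chain is clean above, and~(\ref{eq:perles}) applies. Let $w=A^pBw'$ with $p\ge0$, and suppose that $\mathcal C_w$ is not sparse.

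\begin{proposition}\label{prop:narrow}
For some $\eps>0$, there is a sequence of $\eps$-critical graphs $G\in\mathcal C_w$ with $v(G)\to\infty$ that have the following property. The axis can be partitioned into blocks with $o(e(G))$ feet each, so that the edges at any vertex of $A$ have their feet in a single block.
\end{proposition}

\begin{proof}
The members of $\mathcal C_w$ with no reverse crossing above form a sparse class. Otherwise, Lemma~\ref{lem:shield}(ii) and~(\ref{eq:perles}) would produce a $w$-chain that is clean above.

For a suitable $\eps$, take a $2\eps$-critical member of $\mathcal C_w$ with $n\to\infty$ vertices and $m\ge n^{1+2\eps}/4$ edges. Form $t=\lceil n^\eps\rceil$ blocks with at most $2m/t$ feet each, and apply Lemma~\ref{lem:marks}. In each block, the edges whose upper tips are unmarked have no reverse crossing above. There are $O(n^{1+\eps/2})$ of them per block, and $o(m)$ in total. Only $o(n)$ vertices have more than $\log^3n$ marks. By Lemma~\ref{lem:critical}(c), they are incident to $o(m)$ edges.

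Delete both sets of edges. At each vertex of $A$, keep only the edges in a block that contains the largest number of its remaining edges. At least $m/(2\log^3n)$ edges survive. By Lemma~\ref{lem:critical}(d), they contain an $\eps$-critical graph $G$ with at least $m/(2\log^3n)^{2/\eps}$ edges. Thus, $2m/t=o(e(G))$.\qed
\end{proof}

Let $G$ be such a graph, with $n$ vertices and $m$ edges, where $n$ is large. We fix some constants that depend only on $\eps$. Put
\[
\eta=c_0(\eps/2)^2,\qquad S=\lceil48/\eta\rceil,\qquad Q=2^{S+1},
\]
choose an integer $s$ with $Q(2/s)^{\eps/2}\le1/4$, and put
\[
c=\frac1{24s^{Q+1}Q^22^Q},\qquad \delta=\frac{\eta c^{1+8/\eps}}{20s}.
\]

Merge consecutive blocks to obtain $s$ blocks with at most $2m/s$ feet each. Call a block {\em heavy} for $b\in B$ if it contains the feet of at least $\deg(b)/(4s)$ edges at $b$. At most $m/4$ edges have their foot in a block that is not heavy for their lower tip. Among the other edges, consider those whose lower tip has fewer than $Q$ heavy blocks. Grouped by blocks, they form subgraphs with at most $Qn$ vertices in total, because each vertex of $A$ occurs only once. By Lemma~\ref{lem:critical}(e), there are at most $m/4$ such edges. So at least $m/2$ edges end at vertices of $B$ with at least $Q$ heavy blocks. It follows that there are distinct blocks $I_1,\dots,I_Q$, all of them heavy for every vertex of a set $B'\subseteq B$ with
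\begin{equation}\label{eq:Bprime}
\sum_{b\in B'}\deg(b)\ge\frac m{2s^Q}.
\end{equation}

Apply Lemma~\ref{lem:cells} with parameter $\delta$, and let $X(e)$ be the cell containing the upper tip of the edge $e$. We say that $e$ and $e'$ have the same {\em type} if the following two conditions hold.
\begin{enumerate}
\item Their feet lie in the same block, $X(e)=X(e')$, and they meet the same cells.
\item The closed curve formed by their upper legs, a segment of the axis, and a path in $X(e)$ winds an even number of times around every cell that they miss.
\end{enumerate}
These closed curves add up modulo 2, so this is an equivalence relation. There are at most $sK4^K$ types. They play a role similar to that of the homogeneous partitions in~\cite{FPS23}.

\begin{proposition}\label{prop:types}
Suppose that $e$ and $f$ have their feet in different blocks, their upper legs are disjoint, $e$ misses $X(f)$, and $f$ misses $X(e)$. If $e'$ has the type of $e$, and $f'$ has the type of $f$, then the upper legs of $e'$ and $f'$ are disjoint.
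\end{proposition}

\begin{proof}
The closed curve defined by $e$ and $e'$ has winding number zero around the foot of $f$, and even winding number around its upper tip. So the upper leg of $f$ crosses it an even number of times. This leg misses $e$ and $X(e)$, and crosses $e'$ at most once. Hence, it does not cross $e'$. The two edges have no common upper tip, since $e'$ misses $X(f)$. Thus, the pair $e',f$ satisfies the hypotheses, and we can replace $f$ by $f'$ in the same way.\qed
\end{proof}

Call an edge {\em good} if, within the subgraph formed by the edges of its type, it is the last edge of an $A^p$-chain and the first edge of a $w'$-chain that is clean above. In each type, at most $pn$ edges violate the first condition. Those violating the second condition form a member of $\mathcal C_{w'}$, so by induction there are $O(n^{1+\eps/2})$ of them. Therefore, all but $o(m)$ edges are good.

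Let $e<f$ be good edges with a common endpoint in $B$ and with feet in different blocks. Their chains combine into a $w$-chain, which is not clean above. By Proposition~\ref{prop:types},
\begin{equation}\label{eq:touch}
\mbox{$e$ meets $X(f)$, or $f$ meets $X(e)$.}
\end{equation}
We use~(\ref{eq:touch}) to redraw a large subgraph of $G$ so that few pairs of edges meet.

For every $b\in B'$ and $1\le l\le Q$, choose an edge $g_l(b)$ at $b$ with foot in $I_l$, uniformly and independently at random. Any given edge at $b$ is chosen with probability at most $4s/\deg(b)$. By~(\ref{eq:Bprime}),
\[
\sum_{b\in B'}\deg(b)\Pr[\mbox{$g_1(b),\dots,g_Q(b)$ are all good}]\ge\frac m{2s^Q}-o(m)\ge\frac m{3s^Q}.
\]
If these edges are all good, then~(\ref{eq:touch}) gives a tournament on the $Q$ indices, in which $i\to l$ implies that $g_l(b)$ meets $X(g_i(b))$. It has a transitive subtournament on $S+2$ vertices. Thus, there are indices $i\ne j$ and a set $J$ of $S$ further indices for which the following event occurs:
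\[
\mathcal E_b:\quad\mbox{every $g_l(b)$ with $l\in J$ meets both $X(g_i(b))$ and $X(g_j(b))$.}
\]
There are at most $Q^22^Q$ triples $(i,j,J)$. Fix one for which
\[
\sum_{b\in B'}\deg(b)\Pr[\mathcal E_b]\ge\frac m{3s^QQ^22^Q}=8scm,
\]
and write $Y(b)=X(g_i(b))$.

Let $F$ consist of the edges $e$ with foot in $I_j$ and lower tip $b\in B'$ such that every $g_l(b)$ with $l\in J$ meets both $X(e)$ and $Y(b)$. The block $I_j$ is heavy for $b$, and $g_j(b)$ is independent of the other choices. So the expected size of $F$ is at least $2cm$. As $|F|\le m$, we have $|F|\ge cm$ with probability at least $c$.

An ordered pair $(e,e')$ of edges with lower tips $b,b'\in B'$ is a {\em conflict} if $b=b'$, or if some $g_l(b')$ with $l\in J$ meets $X(e)\cup Y(b)$. Fix $e$ and the choices made at $b$. At most $2\delta m$ edges meet $X(e)\cup Y(b)$. If such an edge ends at $b'\ne b$, then it is chosen with probability at most $4s/\deg(b')$, and it creates at most $\deg(b')$ conflicts $(e,e')$. Hence, the expected number of conflicts is at most $m(8s\delta m+n)\le9s\delta m^2$. By Markov's inequality, there is an outcome with $|F|\ge cm$ and with at most $10s\delta m^2/c$ conflicts. Fix such an outcome.

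By Lemma~\ref{lem:critical}(d), $F$ contains an $(\eps/2)$-critical graph $H$ with $h\ge c^{4/\eps}m$ edges. By the choice of $\delta$, there are at most $\eta h^2/2$ conflicts. For each $l\in J$, we define a representation of $H$. The vertices of $A$ stay in place, and each $b\in B'$ is moved to the upper tip of $g_i(b)$. An edge $e$ at $b$ is represented by a path in $X(e)$, the bridge of $g_l(b)$ between $X(e)$ and $Y(b)$, and a path in $Y(b)$.

Suppose that neither $(e,e')$ nor $(e',e)$ is a conflict. Then the cells $X(e),Y(b)$ and $X(e'),Y(b')$, with the upper legs of $g_l(b)$ and $g_l(b')$ for $l\in J$, satisfy the hypotheses of Lemma~\ref{lem:bridges}. In particular, the curves of $e$ and $e'$ can meet only on their bridges, and they do so in at most 24 of the $S$ representations. Therefore, in one of the representations, the number of pairs that meet is at most
\[
\frac{\eta h^2}2+\frac{24}S\binom h2<\eta h^2.
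\]
This contradicts Lemma~\ref{lem:critical}(b), and Lemma~\ref{lem:chain} follows.\qed
\end{proof}

It remains to combine the two sides.

\medskip
\noindent{\it Proof of Theorem~\ref{thm:main}. }
Call the two color classes of $T$ by the letters $A$ and $B$. Since $T$ is a caterpillar, its edges can be listed so that the edges at each vertex are consecutive. Let $w$ record the classes of the vertices shared by consecutive edges. Any $w$-chain that is clean both above and below is a plane copy of $T$.

Suppose that the class of simple topological graphs with no plane copy of $T$ is not sparse. By Lemmas~\ref{lem:split} and~\ref{lem:oneside}, and a reflection if necessary, its split members with no reverse crossing below do not form a sparse class. By Lemma~\ref{lem:shield}(ii), neither do its split members in which all chains are clean below. By Lemma~\ref{lem:chain}, one of the latter graphs has a $w$-chain that is also clean above, a contradiction.\qed

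\section{Proof of Theorem~\ref{thm:local}}

For local thrackles, Lemma~\ref{lem:chain} can be replaced by a single forbidden configuration.

\begin{lemma}\label{lem:ABA}
A split local thrackle with no reverse crossing below has no $ABA$-chain.
\end{lemma}

\begin{proof}
Let $e_0<e_1<e_2<e_3$ be such a chain, with upper legs $x_0,\dots,x_3$. Let $a$ be the common tip of $x_0,x_1$, and let $a'$ be that of $x_2,x_3$. As there is no plane path of length 3, the edge $e_0$ crosses $e_2$, and $e_1$ crosses $e_3$. The lower legs of $e_0,e_1$ are disjoint, and so are those of $e_2,e_3$. Hence, Lemma~\ref{lem:shield}(i), applied to $e_1$ and $e_2$, shows that both crossings lie above the axis.

The leg $x_1$ starts in $\Delta(x_0,x_2)$ and meets neither stem, so $a$ lies in this region. Thus, the crossing of $x_0$ and $x_2$ is reverse, and $a'$ also lies in the region. To reach $a'$, the leg $x_3$ must cross $x_0$. Now $x_3$ crosses the boundary of the wedge $\Delta(x_0,x_1)$ exactly twice, while $x_2$ crosses it exactly once. This is impossible, since both legs start outside the wedge and end at $a'$.\qed
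\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:local}. }
Consider a local thrackle with $n$ vertices and density $d$. By Lemmas~\ref{lem:split} and~\ref{lem:oneside}, and a reflection if necessary, we obtain a split local thrackle of density $\Omega(d/\log^6n)$ with no reverse crossing below. By Lemma~\ref{lem:ABA} and~(\ref{eq:perles}), its density is at most 3. Hence, $d=O(\log^6n)$.\qed

\section{Proof of Theorem~\ref{thm:lower}}

Let $G(N)$ be the graph with vertices $a_1,\dots,a_N,b_1,\dots,b_N$, in which $a_ib_j$ is an edge if $j-i\in\{1,2,4,8,\dots\}$. Graphs of this kind are familiar from the theory of forbidden submatrices; see~\cite{T05}. The number of edges is
\[
\sum_{t\ge0,\ 2^t<N}(N-2^t)\ge N\log N-2N.
\]

\begin{lemma}\label{lem:drawing}
The graph $G(N)$ has a simple drawing in which, for $i'<i$, the edges $a_ib_j$ and $a_{i'}b_{j'}$ cross if and only if $j'\le i$ or $j'>j$.
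\end{lemma}

\begin{proof}
We draw on the cylinder $(\mathbb R/(N+1)\mathbb Z)\times\mathbb R$, which embeds in the plane. Put $b_j=(j,0)$, $a_i=(i+\frac12,N+1-i)$, and $\mu=1/(10N)$. The edge $a_ib_j$ starts with a segment from $b_j$ to $(j+\mu i,\frac12)$. It rises vertically to height $N+1-i-\mu j$. It then runs horizontally around the cylinder, in the positive direction, until it reaches the abscissa $i+\frac14$. It ends with a segment to $a_i$.

The first and last segments meet other edges only at common endpoints. The horizontal part of $a_ib_j$ covers all abscissae outside the gap $(i+\frac14,j+\mu i)$. Compare it with the vertical part of another edge $a_{i'}b_{j'}$. If $i'>i$, or if $i'=i$ and $j'>j$, this vertical part ends too low to meet it. If $i'=i$ and $j'<j$, it lies in the gap. If $i'<i$, it is high enough, and it lies in the gap exactly when $i<j'\le j$. So the crossings are as stated, adjacent edges do not cross, and no two edges cross twice.\qed
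\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:lower}. }
Take the above drawing with $N=\lfloor n/2\rfloor$, adding an isolated vertex if $n$ is odd.

No path $a_ib_ja_{i'}b_{j'}$ with $i'<i$ is plane. Indeed, $j=i+2^t=i'+2^{t'}$ with $t'>t$. So either $j'>j$, or $j'\le j-2^{t'-1}\le i$. By Lemma~\ref{lem:drawing}, the first and last edges of the path cross.

A path of length 4 contains such a subpath, unless it has the form $a_{i''}b_ja_ib_{j'}a_{i'}$ with $i',i''<i$. In this case, we may assume that $j<j'$. Then $a_ib_j$ crosses $a_{i'}b_{j'}$, again by Lemma~\ref{lem:drawing}.\qed

\begin{remark}
Our results determine the exponent, but not the exact order of magnitude. For $k\ge4$, the maximum number of edges lies between $\Omega(n\log n)$ and $n^{1+o(1)}$. We do not know whether local thrackles have $O(n)$ edges.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ANP04}
P.~K. Agarwal, E.~Nevo, J.~Pach, R.~Pinchasi, M.~Sharir, and S.~Smorodinsky.
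Lenses in arrangements of pseudo-circles and their applications.
{\em J. ACM}, 51:139--186, 2004.

\bibitem{AFLV26}
T.~Anti\'c, N.~Fuladi, A.~M. Limbach, and P.~Valtr.
Hypercube drawings with no long plane paths.
arXiv:2603.04665, 2026.

\bibitem{CN00}
G.~Cairns and Y.~Nikolayevsky.
Bounds for generalized thrackles.
{\em Discrete Comput. Geom.}, 23:191--206, 2000.

\bibitem{Fi26}
I.~Filkovic.
Conway's thrackle conjecture: an upper bound of $5n/4$.
arXiv:2612.01414, 2026.

\bibitem{FPS23}
J.~Fox, J.~Pach, and A.~Suk.
A structure theorem for pseudo-segments and its applications.
arXiv:2312.01028, 2023.

\bibitem{F87}
G.~N. Frederickson.
Fast algorithms for shortest paths in planar graphs, with applications.
{\em SIAM J. Comput.}, 16:1004--1022, 1987.

\bibitem{FP19}
R.~Fulek and J.~Pach.
Thrackles: an improved upper bound.
arXiv:1708.08037, 2017.

\bibitem{HS72}
F.~Harary and A.~Schwenk.
A new crossing number for bipartite graphs.
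{\em Utilitas Math.}, 1:203--209, 1972.

\bibitem{KSTZ25}
B.~Keszegh, A.~Suk, G.~Tardos, and J.~Zeng.
Unavoidable patterns and plane paths in dense topological graphs.
arXiv:2512.04795, 2025.

\bibitem{L17}
J.~R. Lee.
Separators in region intersection graphs.
In {\em Proc. ITCS}, 2017. arXiv:1608.01612.

\bibitem{LPS97}
L.~Lov\'asz, J.~Pach, and M.~Szegedy.
On Conway's thrackle conjecture.
{\em Discrete Comput. Geom.}, 18:369--376, 1997.

\bibitem{PT94}
J.~Pach and J.~T\"or\H{o}csik.
Some geometric applications of Dilworth's theorem.
{\em Discrete Comput. Geom.}, 12:1--7, 1994.

\bibitem{PT10}
J.~Pach and G.~T\'oth.
Disjoint edges in topological graphs.
{\em J. Comb.}, 1:335--344, 2010.

\bibitem{Si26}
D.~G. Simon.
Conway's thrackle conjecture: a new upper bound of $\frac43n$.
arXiv:2610.31589, 2026.

\bibitem{T05}
G.~Tardos.
On 0--1 matrices and small excluded submatrices.
{\em J. Combin. Theory Ser. A}, 111:266--288, 2005.

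\end{thebibliography}

\section{Omitted proofs}\label{sec:omitted}

We use two separator theorems.

\medskip
\noindent{\bf Lee's theorem}~\cite{L17}.
{\em If $M$ pairs among $m\ge2$ curves in the plane meet, then one can delete $O(\sqrt M)$ curves so that every component of the intersection graph of the remaining ones has at most $2m/3$ members.}

\medskip
\noindent{\bf Frederickson's theorem}~\cite{F87}.
{\em For $1\le r\le N$, the edges of a planar graph with $N$ vertices can be divided among $O(N/r)$ subgraphs, each with $O(r)$ vertices and $O(\sqrt r)$ boundary vertices. A boundary vertex is one that belongs to more than one of the subgraphs.}

\medskip
\noindent{\it Proof of Lemma~\ref{lem:critical}. }
By criticality, any $xn$ vertices span at most $x^{1+\eps}m$ edges.

(a) If the two sets have sizes $xn$ and $(1-x)n$, then the number of edges inside them is at most
\[
\bigl(x^{1+\eps}+(1-x)^{1+\eps}\bigr)m\le(1-\beta)^\eps m\le(1-\eps\beta)m.
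\]

(b) Let $W$ be the set of edges deleted by Lee's theorem. It suffices to show that $|W|\ge\eps m/6$, so assume that $|W|<m/6$. The components can be grouped into two sets of at most $2m/3$ edges each. Both sets have at least $m/6$ edges, so both span at least $n/6$ vertices. Since adjacent edges meet, these two vertex sets are disjoint, and every edge leaving the first one belongs to $W$. Now apply~(a).

(c) Let $U$ be the given set. Partition all vertices into at most $2/\beta$ sets of size at most $\beta n$. Together with $U$, each of them spans at most $(2\beta)^{1+\eps}m\le4\beta^{1+\eps}m$ edges. Every edge incident to $U$ is counted in this way.

(d) Among the subgraphs formed by the given edges, take one that maximizes $e(H)/v(H)^{1+\eps/2}$. If it has $\beta n$ vertices and $xm$ edges, then $\gamma\beta^{1+\eps/2}\le x\le\beta^{1+\eps}$. Hence, $\beta\ge\gamma^{2/\eps}$ and $x\ge\gamma^{2+2/\eps}\ge\gamma^{4/\eps}$.

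(e) If the subgraph has $xm$ edges, then $x\le2/s$ and $x\le(k/n)^{1+\eps}$. Therefore, $x=x^{\eps/(1+\eps)}x^{1/(1+\eps)}\le(2/s)^{\eps/2}k/n$.\qed

\medskip
\noindent{\it Proof of Lemma~\ref{lem:cells}. }
On each upper leg, choose exactly $m$ interior points, including all of its crossings, and call them {\em nodes}. The nodes and the arcs between consecutive nodes form a plane graph $\Gamma$ with between $m^2/2$ and $m^2$ vertices. Apply Frederickson's theorem with $r=\lceil\kappa^2m^2\rceil$, where $\kappa$ is small in terms of $\delta$. We take $K$, and hence $m$, large in terms of $\kappa$. The set $W$ of all boundary vertices has size $O(m/\kappa)$.

A {\em piece} is a component of $\Gamma-W$, a single node of $W$, or a single vertex of $A$. Its {\em weight} is the number of legs that meet it. A component of $\Gamma-W$ lies, with all edges incident to it, in one subgraph of the division. A leg that meets the component either passes through a boundary vertex of this subgraph, or has all of its $m$ nodes in the component. So the component has weight $O(\kappa m)$. A node has weight at most 2, and a vertex of $A$ has weight at most $n\le m/K$. Thus, we can ensure that every piece has weight at most $\omega=\delta m/3$. A leg with $t$ nodes in $W$ meets at most $2t+2$ pieces, so the total weight is at most $2m+4|W|=O(m/\kappa)$.

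Choose a spanning tree in each piece. Join these trees into one tree in the open upper half-plane by adding arcs, called {\em links}. Each link is either a portion of a leg between consecutive nodes or from the last node to the tip, or an arc whose interior avoids all legs. This is possible because the first nodes of two legs with consecutive feet can be joined by an arc running beside the two legs and the axis. Isolated vertices can be linked to a node on the boundary of their face. The links form a tree on the set of pieces, which we root arbitrarily.

Follow the boundary of a thin neighborhood of the whole tree. This tour visits every piece and passes along every link twice. It meets a leg only while visiting a piece that the leg meets. Cut the tour greedily into disjoint arcs, omitting one passage along a link at each cut, so that the distinct pieces visited by each arc have total weight at most $3\omega$. For every arc but the last, this weight exceeds $2\omega$.

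The pieces visited by an arc form a subtree. For each of them, except the one nearest to the root, the arc passes along the link to its parent. Charge the weights of these pieces to the arc. Every arc but the last receives more than $\omega$, and every piece is charged at most twice. Hence, the number of arcs is $O(1/(\kappa\delta))$, which is at most $K$ if $K$ is large.

Finally, attach each vertex of $A$, by a short segment, to one arc that visits it. The resulting trees are pairwise disjoint, they cover $A$, and each of them meets at most $3\omega=\delta m$ legs.\qed

\end{document}
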